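\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{\,{\rm d}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cK}{{\cal K}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\Proof}{\underbar{Proof}{\hskip 0.1in}}
\newcommand{\Note}{\underbar{Note}{\hskip 0.1in}}

\title{THE OPTIMAL GROWTH BOUND FOR\\
QUASI-ORTHOGONAL POLYNOMIALS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find the best possible exponent in Davies's lower bound on the
norms of polynomials orthogonal with respect to a rotated analytic
weight on the half-line. We show that the original exponent is
never attained, that the growth is always at most exponential, and
that its rate can be computed for all regularly varying exponents.
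\end{abstract}

\section{Introduction}

Let $\sigma$ be analytic in the sector $S=\{z:|\arg z|<\alpha\}$,
where $0<\alpha\leq\pi$, and positive on $(0,\infty)$. Let $p_n$ be
the orthonormal polynomials of $\sigma(x)^2\rmd x$ on $(0,\infty)$.
After a rotation through an angle $\theta$, the functions
$f_n(x)=\rme^{i\theta/2}p_n(\rme^{i\theta}x)\sigma(\rme^{i\theta}x)$
still satisfy $\int_0^\infty f_mf_n\rmd x=\delta_{m,n}$, but they
are no longer unit vectors. This paper is about the size of
\[
N_n(\theta)=\int_0^\infty
|p_n(\rme^{i\theta}x)\sigma(\rme^{i\theta}x)|^2\rmd x ,
\]
which is the norm of the projection
$P_nf=f_n\int_0^\infty ff_n\rmd x$. By symmetry we may take
$0<\theta<\alpha$. We write
\[
\lambda_-(\theta)=\liminf_{n\to\infty}n^{-1}\log N_n(\theta),\qquad
\lambda_+(\theta)=\limsup_{n\to\infty}n^{-1}\log N_n(\theta).
\]
The second number is the critical time of the expansion
$\sum_n\rme^{-nt}P_n$, which converges in norm for
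$t>\lambda_+(\theta)$ and diverges for $t<\lambda_+(\theta)$.

We call $\sigma$ \emph{admissible} if
\begin{equation}
\sup_{|\phi|\leq\alpha'}\int_0^\infty
x^k|\sigma(\rme^{i\phi}x)|^2\rmd x<\infty \label{moments}
\end{equation}
for all $k\geq0$ and $\alpha'<\alpha$, and if for each
$\phi\in(0,\alpha)$ there are $c_\phi>0$ and $s_\phi\in(0,1)$ with
\begin{equation}
|\sigma(r\rme^{i\phi})|\geq c_\phi\,\sigma(s_\phi r)
\qquad(r>0).\label{basic}
\end{equation}
These are the hypotheses of Davies \cite{D}, except that we ask for
the integrals in (\ref{moments}) to be bounded locally uniformly in
$\phi$, which is what justifies the rotation above. The main
theorem of \cite{D} states that
$N_n(\theta)\geq c_\theta^2s_\theta^{-2n-1}$, and so
\begin{equation}
\lambda_-(\theta)\geq2\log(1/s_\theta).\label{davies}
\end{equation}
Upper bounds are given there only for the Laguerre and Hermite
weights.

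The Hermite case, in which $P_n$ are the spectral projections of
the non-self-adjoint harmonic oscillator, is now well understood.
Davies and Kuijlaars \cite{DK} found the exact exponent, Henry
\cite{H} and Viola \cite{V} obtained complete asymptotic
expansions, and a derivation by means of Legendre polynomials
appears in \cite[Appendix B]{KSTV}. Other differential operators
are treated in \cite{H,MSV}. These papers depend on a differential
equation or on special function identities, neither of which is
available for a general weight. We know of no earlier improvement
of (\ref{davies}) for the class in which it was proved.

Our main result, Theorem~\ref{main}, applies to every admissible
weight. It shows first that
\[
\lambda_-(\theta)\geq2\log(1/s_\theta)+c\,\theta ,
\]
where $c>0$ does not depend on $\theta$. The new term is the
dominant one at small angles, because $\log(1/s_\theta)$ turns out
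always to be $O(\theta^2)$. It also shows that
\[
\lambda_+(\theta)\geq\kappa(\beta^*,\theta),
\]
where $\kappa$ is an explicit function and $\beta^*$ is computed
from the numbers $s_\phi$. This bound is optimal: whatever the
values of $\alpha$ and $s_\phi$, some weight with the same values
attains it. We prove further that $\lambda_+(\theta)$ is always
finite, and that
$\lambda_-(\theta)=\lambda_+(\theta)=\kappa(\beta,\theta)$ if
$-\log\sigma$ is regularly varying of index $\beta$. This gives the
exact exponent for both families of examples in \cite{D}. Our
results concern exponential rates only, and do not provide
prefactors or explicit constants for individual $n$.

We use the potential theory of weighted polynomials, due to
Rakhmanov \cite{R} and Mhaskar and Saff \cite{MS}; see also
\cite{ST}. That theory is usually applied under convexity or
regularity conditions on $-\log\sigma$, and we assume none. Instead
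we pass to scaling limits, in the manner of Azarin's theory of
limit sets \cite{A}. The key observation is that (\ref{basic})
forces all of these limits to be convex.

Section 2 defines $\kappa$. Sections 3 and 4 express $\lambda_\pm$
in terms of the scaling limits, and Sections 5 and 6 contain the
lower and upper bounds. Section 7 deals with asymptotically even
weights on $\R$, and Section 8 with examples.

\section{The Critical Exponent}

The Green function of $\C\setminus[0,1]$ with pole at infinity is
\[
g(z)={\rm arccosh}\,(|z|+|z-1|)
=\log4+\int_0^1\frac{\log|z-x|}{\pi\sqrt{x(1-x)}}\rmd x .
\]
It is continuous on $\C$, vanishes on $[0,1]$, and satisfies
\[
\log^+|z|\leq g(|z|)\leq g(z)\leq\log^+|z|+\log6 .
\]
We have $g'(t)=(t(t-1))^{-1/2}$ for $t>1$. If $0<\theta<\pi$ then
$g(r\rme^{i\theta})$ increases strictly from $0$ to $\infty$ with
$r$. We denote by $\omega_z$ the harmonic measure on $[0,1]$ seen
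from $z\notin[0,1]$. It is a probability measure without atoms, and
\begin{equation}
F(z)\leq\int_0^1F\rmd\omega_z\label{maxp}
\end{equation}
whenever $F$ is bounded and continuous on $\C$ and subharmonic off
$[0,1]$. Equality holds if $F$ is harmonic off $[0,1]$.

\begin{lemma}\label{kappa}
Let $0<\theta<\pi$ and $0<\beta<\pi/(2\theta)$, and let $B$ be the
beta function. The equation
\begin{equation}
\int_r^\infty t^{-\beta}\,\frac{\partial}{\partial t}
g(t\rme^{i\theta})\rmd t=B(\beta,1/2)\cos(\beta\theta)\label{root}
\end{equation}
has a unique solution $r=r(\beta,\theta)>0$, which increases with
$\beta$. If $\arg z=\theta$ then
\begin{equation}
\int_0^1x^\beta\rmd\omega_z(x)\leq\Re z^\beta\label{power}
\end{equation}
if and only if $|z|\geq r(\beta,\theta)$, with equality if and only
if $|z|=r(\beta,\theta)$.
\end{lemma}

\Proof Integration by parts gives
$\beta\int_1^\infty g(t)t^{-\beta-1}\rmd t=B(\beta,1/2)$, and shows
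that the left side of (\ref{root}) equals
\[
I(r)=\beta\int_r^\infty
\{g(t\rme^{i\theta})-g(r\rme^{i\theta})\}\,t^{-\beta-1}\rmd t .
\]
The function $I$ is continuous and decreases strictly to $0$. Since
$g(t\rme^{i\theta})\geq g(t)$, we have $I(0+)\geq B(\beta,1/2)$.
Thus (\ref{root}) has exactly one solution. The function
\[
F(z)=\beta\int_0^1\{g(z/a)-g(z)\}\,a^{\beta-1}\rmd a
\]
is bounded and continuous, is harmonic off $[0,1]$, and equals
$B(\beta,1/2)x^\beta$ on $[0,1]$. Hence for $z=r\rme^{i\theta}$
\[
B(\beta,1/2)\int_0^1x^\beta\rmd\omega_z=F(z)=r^\beta I(r),
\]
which proves the statements about (\ref{power}).

Because $\log\cos$ is strictly concave,
$(\cos\beta\theta)^{1/\beta}$ decreases strictly from $1$ to $0$ as
$\beta$ runs through $(0,\pi/(2\theta))$. If
$\beta<\rho<\pi/(2\theta)$ and $z=r(\rho,\theta)\rme^{i\theta}$,
H\"older's inequality therefore gives
\[
\Big(\int x^\beta\rmd\omega_z\Big)^{1/\beta}\leq
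\Big(\int x^\rho\rmd\omega_z\Big)^{1/\rho}
=|z|(\cos\rho\theta)^{1/\rho}<|z|(\cos\beta\theta)^{1/\beta}.
\]
It follows that $r(\rho,\theta)>r(\beta,\theta)$.

\medskip
We now define
\[
\kappa(\beta,\theta)=2g\big(r(\beta,\theta)\rme^{i\theta}\big),
\]
which is an increasing function of $\beta$. Given the constants in
(\ref{basic}), we let $\beta_\phi$ be the unique solution in
$(0,\pi/(2\phi))$ of
\[
(\cos\beta_\phi\phi)^{1/\beta_\phi}=s_\phi ,
\]
and we put
\[
\beta^*=\sup_{0<\phi<\alpha}\beta_\phi,\qquad
\beta_0=\limsup_{\phi\to0+}\beta_\phi .
\]
For the weight $\exp(-z^\beta)$ one may take $\beta_\phi=\beta$ for
every $\phi$.

\section{The Scaling Limits}

From now on $\sigma$ is admissible. By (\ref{basic}) and reflection
it has no zeros, so $u=-\log|\sigma|$ is harmonic in $S$. It is
also \emph{symmetric}, in the sense that $u(\overline z)=u(z)$. A
symmetric harmonic function in $S$ is determined by its values on
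$(0,\infty)$, since its normal derivative vanishes there.

Fix $\alpha'<\alpha$ and let $|\arg z|\leq\alpha'$. We apply the
sub-mean value inequality for $|\sigma|^2$ on a disc with centre
$z$, whose radius is a small fixed multiple of $|z|$. By
(\ref{moments}) we obtain
\begin{equation}
|\sigma(z)|^2\leq A_k|z|^{-k-1}\qquad(k=0,1,\ldots).\label{decay}
\end{equation}
Therefore $u(z)/\log|z|\to\infty$ as $z\to\infty$ in any closed
subsector. In particular $u$ is eventually positive in each such
subsector, and Harnack's inequality gives a constant $C$, depending
on $\alpha'$, such that
\begin{equation}
C^{-1}u(r)\leq u(r\rme^{i\phi})\leq C\,u(r)\label{harnack}
\end{equation}
for $|\phi|\leq\alpha'$ and all large $r$.

\begin{lemma}\label{growth}
For each $\phi\in(0,\alpha)$ there are constants $C_\phi$ and
$x_\phi$ such that
\[
u(x)\leq C_\phi\,(x/y)^{\beta_\phi}u(y)\qquad(x_\phi\leq x\leq y).
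\]
\end{lemma}

\Proof Write $s=s_\phi$ and $\beta=\beta_\phi$, and choose $D>0$
with $D\log(1/s)>\log(1/c_\phi)$. For large $y$ consider the
harmonic function
\[
w(z)=u(z)-D\log|z|-A-Mu(y)y^{-\beta}\,\Re z^\beta
\]
on $K=\{z:s\leq|z|\leq y,\ |\arg z|\leq\phi\}$. Here
$\Re z^\beta\geq|z|^\beta\cos(\beta\phi)>0$. Using (\ref{harnack}),
we may choose $A,M>0$ independent of $y$ so that $w\leq0$ at all
points of $K$ with $|z|\leq1$ or $|z|=y$. Since
$\cos(\beta\phi)=s^\beta$, condition (\ref{basic}) and the choice
of $D$ imply that
\[
w(r\rme^{\pm i\phi})<w(sr)\qquad(1\leq r\leq y).
\]
The maximum of $w$ over $K$ is attained on the boundary, and we
have just seen that it is not attained at any of these points
$r\rme^{\pm i\phi}$. Hence $w\leq0$ on $K$, and
\[
u(x)\leq A+D\log x+M(x/y)^\beta u(y)\qquad(1\leq x\leq y).
\]
For large $x$ we have $A+D\log x\leq u(x)/2$, which completes the
proof.

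\medskip
Let $\cL$ be the set of strictly positive functions $v$ on $S$ of
the form
\begin{equation}
v(z)=\lim_{j\to\infty}u(R_jz)/n_j ,\label{limit}
\end{equation}
where $R_j\to\infty$, the $n_j$ are integers tending to infinity,
and the convergence is locally uniform. If $v\in\cL$ and $a,b>0$
then $z\mapsto a\,v(bz)$ is also in $\cL$. Every sequence of
integers tending to infinity has a subsequence for which
(\ref{limit}) holds with some $v\in\cL$: choose $R_j\geq1$ with
$u(R_j)=n_j$ and use Harnack's compactness theorem. Whenever
(\ref{limit}) holds we have $u(R_j)=O(n_j)$, and so
\begin{equation}
\log R_j=o(n_j).\label{logR}
\end{equation}

\begin{lemma}\label{convex}
We have $\beta^*\leq\pi/(2\alpha)$. Each $v\in\cL$ is harmonic and
symmetric, and for all $\phi\in(0,\alpha)$ it satisfies
\begin{eqnarray}
v(r\rme^{i\phi})&\leq&v(s_\phi r)\qquad(r>0),\label{L1}\\
v(x)&\leq&C_\phi\,(x/y)^{\beta_\phi}v(y)\qquad(0<x\leq y).\label{L2}
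\end{eqnarray}
Moreover $V(t)=v(\rme^t)$ satisfies $V'>0$ and $V''\geq\beta_0V'$
on $\R$.
\end{lemma}

\Proof We obtain (\ref{L1}) and (\ref{L2}) by taking limits in
(\ref{basic}) and Lemma~\ref{growth}. The map
$z\mapsto z^{\pi/(2\alpha)}$ takes $S$ to a half-plane, so
Harnack's inequality gives $v(y)\leq v(1)y^{\pi/(2\alpha)}$ for
$y\geq1$. Comparison with (\ref{L2}) shows that
$\beta_\phi\leq\pi/(2\alpha)$.

Since $\beta_\phi$ is bounded,
$\log s_\phi=-\beta_\phi\phi^2/2+O(\phi^4)$ as $\phi\to0$. The
function $v(\rme^{t+i\phi})$ is harmonic in $(t,\phi)$ and even in
$\phi$. For fixed $t$, (\ref{L1}) therefore reads
\[
V(t)-\tfrac12\phi^2V''(t)\leq
V(t)-\tfrac12\beta_\phi\phi^2V'(t)+O(\phi^4).
\]
Letting $\phi\to0$ along a sequence on which
$\beta_\phi\to\beta_0$, we get $V''\geq\beta_0V'$. Thus
$\rme^{-\beta_0t}V'(t)$ is non-decreasing. If $V'(t_0)\leq0$ for
some $t_0$, then $V\geq V(t_0)>0$ on $(-\infty,t_0]$, which
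contradicts (\ref{L2}).

\medskip
In view of (\ref{L2}) we put $v(0)=0$. For $v\in\cL$ we define
\[
h(x)=xv'(x),\qquad
m(a)=\frac1\pi\int_0^1\frac{h(at)}{\sqrt{t(1-t)}}\rmd t .
\]
Both functions are positive, continuous and non-decreasing on
$(0,\infty)$. The second is the Mhaskar--Rakhmanov--Saff integral,
and (\ref{rep}) below is an instance of the representation of
Buyarov and Rakhmanov \cite{BR}. We include its short proof.

\begin{lemma}\label{abel}
There is $\delta\in(0,1)$ such that $m(\delta a)\leq m(a)/2$ for
all $v\in\cL$ and $a>0$. For $x>0$ we have
\begin{equation}
v(x)=\int_0^\infty g(x/a)\rmd m(a).\label{rep}
\end{equation}
\end{lemma}

\Proof By (\ref{L2}) there is $\eta\in(0,1)$, independent of $v$,
with $v(\eta x)\leq v(x)/2$ for all $x$. The convexity of $V$ then
gives
\[
\frac{v(x)}{2\log(1/\eta)}\leq h(x)\leq v(\rme x).
\]
A second use of (\ref{L2}) shows that $h(\delta x)\leq h(x)/2$ for
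a small $\delta$ independent of $v$ and $x$, and $m$ inherits this
inequality. In particular $m(0+)=0$.

Put $k(x)=\int_0^x(1-a/x)^{-1/2}\rmd m(a)$. By Tonelli's theorem
\[
\int_0^b\frac{k(x)\rmd x}{\sqrt{x(b-x)}}=\pi m(b)
=\int_0^b\frac{h(x)\rmd x}{\sqrt{x(b-x)}}\qquad(b>0).
\]
We multiply by $(y-b)^{-1/2}$ and integrate over $0<b<y$. This
shows that $x^{-1/2}k(x)$ and $x^{-1/2}h(x)$ have the same integral
over every interval $(0,y)$, so $k=h$ almost everywhere. Hence
\[
v(x)=\int_0^x\frac{k(t)}{t}\rmd t
=\int_0^x\int_a^x\frac{\rmd t}{\sqrt{t(t-a)}}\rmd m(a)
=\int_0^xg(x/a)\rmd m(a),
\]
and $g(x/a)=0$ for $a\geq x$.

\section{The Asymptotic Formula}

We call $v\in\cL$ \emph{normalized} if $m(1)=1$. By
Lemma~\ref{abel}, $m$ takes all positive values. So any $v\in\cL$
can be normalized by a dilation, and it can also be normalized by
multiplying it by a constant. For normalized $v$ we put
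\[
G(z)=\int_0^1g(z/a)\rmd m(a).
\]
Lemma~\ref{abel} shows that $m(a)$ is bounded by a multiple of a
positive power of $a$ near $0$, so
$\int_0^1\log(1/a)\rmd m(a)<\infty$. It follows that $G$ is
continuous on $\C$, that $G-g$ is bounded, and that
\begin{equation}
G(z)=\ell+\int_0^1\log|z-x|\rmd\mu(x)\label{pot}
\end{equation}
for a constant $\ell$ and a probability measure $\mu$ on $[0,1]$.
By (\ref{rep}) we have $G=v$ on $[0,1]$ and $G\leq v$ on
$[0,\infty)$. The case of equality in (\ref{maxp}) now gives
\begin{equation}
G(z)=g(z)+\int_0^1v\rmd\omega_z\qquad(z\notin[0,1]).\label{Gomega}
\end{equation}
For $0\leq\theta<\alpha$ we define
\[
E_\theta(v)=\sup_{r>0}\,\{G(r\rme^{i\theta})-v(r\rme^{i\theta})\}.
\]
By (\ref{L2}) and Harnack's inequality, the expression in braces
tends to $0$ as $r\to0$ and to $-\infty$ as $r\to\infty$. Thus
$0\leq E_\theta(v)<\infty$, and clearly $E_0(v)=0$.

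\begin{theorem}\label{formula}
Let $0<\theta<\alpha$. If (\ref{limit}) holds and $v$ is
normalized, then
\[
\lim_{j\to\infty}n_j^{-1}\log N_{n_j}(\theta)=2E_\theta(v).
\]
Consequently $\lambda_-(\theta)$ and $\lambda_+(\theta)$ are the
least and the greatest values of $2E_\theta(v)$ over all normalized
$v\in\cL$.
\end{theorem}

\Proof We write $n$ and $R$ for $n_j$ and $R_j$, and take all
limits along this sequence. We say that polynomials $Q_n$ of degree
at most $n$ are \emph{dominated} if there are
$\varepsilon_n\to0$ such that
\begin{equation}
n^{-1}\log|Q_n(Rz)|\leq G(z)+\varepsilon_n\qquad(z\in\C).\label{dom}
\end{equation}
It is enough to check this on $[0,1]$, because
$n^{-1}\log|Q_n(Rz)|-G(z)$ is subharmonic and bounded above in the
complement.

\medskip
\emph{Step 1.} We claim that if $Q_n$ are dominated and
$0\leq\phi<\alpha$, then
\begin{equation}
\int_0^\infty|(Q_n\sigma)(\rme^{i\phi}x)|^2\rmd x
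\leq\exp\{2nE_\phi(v)+o(n)\},\label{step1}
\end{equation}
and that for some fixed $L$ the integral over $x\geq LR$ tends to
zero.

By (\ref{harnack}) and Lemma~\ref{growth} there are $c,\beta>0$
with $u(Rr\rme^{i\phi})\geq cnr^\beta$ for $r\geq1$ and large $n$.
Also $G(z)\leq\log^+|z|+O(1)$. So there is $L\geq2$ such that the
integrand at $x=Rr$ is at most $r^{-2n}$ for $r\geq L$. This range
contributes at most $RL^{1-2n}$, which tends to zero by
(\ref{logR}). For fixed $\eta\in(0,1)$ the range
$\eta R\leq x\leq LR$ contributes at most
$\exp\{2nE_\phi(v)+o(n)\}$, by (\ref{limit}) and (\ref{logR}). The
range $x\leq\eta R$ contributes at most
\[
\exp\Big\{2n\max_{|z|\leq\eta}G(z)+o(n)\Big\}
\int_0^\infty|\sigma(\rme^{i\phi}x)|^2\rmd x .
\]
Since $G(0)=0\leq E_\phi(v)$ and $\eta$ is arbitrary, the claim
follows.

\medskip
\emph{Step 2.} We show that the $p_n$ are dominated. Given
$\varepsilon>0$, choose $\eta\in(0,1)$ so small that
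$v(\eta)+g(-\eta/(1-\eta))\leq\varepsilon$. Divide $[\eta^2,1]$
into finitely many intervals $J$, on each of which $v$ varies by at
most $\varepsilon$. For large $n$
\[
\int_J|p_n(Rx)|^2\rme^{-2u(Rx)}\rmd x\leq R^{-1}\leq1 .
\]
Expansion in Legendre polynomials shows that
$\max_J|Q|^2\leq(n+1)^2|J|^{-1}\int_J|Q|^2$ for any $Q$ of degree
at most $n$. Hence, for large $n$,
\[
n^{-1}\log|p_n(Rx)|\leq v(x)+2\varepsilon\qquad(\eta^2\leq x\leq1).
\]
The right side is at most $v(\eta)+2\varepsilon$ on
$[\eta^2,\eta]$. The maximum principle outside this interval gives,
for $0\leq x\leq\eta^2$,
\[
n^{-1}\log|p_n(Rx)|\leq v(\eta)+2\varepsilon
+g\Big(\frac{x-\eta^2}{\eta-\eta^2}\Big)\leq3\varepsilon .
\]
So $n^{-1}\log|p_n(Rx)|\leq G(x)+3\varepsilon$ on $[0,1]$ for large
$n$, as required. Step 1 now yields
$N_n(\theta)\leq\exp\{2nE_\theta(v)+o(n)\}$, and also a constant
$L$ such that
\begin{equation}
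\int_0^{LR}p_n^2\sigma^2\rmd x\geq1/2\label{half}
\end{equation}
for large $n$.

\medskip
\emph{Step 3.} Choose points $x_{1,n},\ldots,x_{n,n}\in[0,1]$ whose
normalized counting measures converge weakly to the measure $\mu$
of (\ref{pot}), and define $T_n$ by
\[
T_n(Rz)=\rme^{n\ell}\prod_{k=1}^n(z-x_{k,n}).
\]
Then $n^{-1}\log|T_n(Rz)|\to G(z)$ locally uniformly off $[0,1]$.
For $x\in[0,1]$ and $\eta>0$ we have
$|T_n(Rx)|\leq|T_n(R(x+i\eta))|$. Since $G$ is continuous, the
$T_n$ are dominated. By (\ref{step1}) with $\phi=0$, the norm of
$T_n\sigma$ in $L^2(0,\infty)$ satisfies
$\Vert T_n\sigma\Vert\leq\rme^{o(n)}$.

\medskip
\emph{Step 4.} Let $\Im\zeta>0$. The function
$\{T_n(x)p_n(\zeta)-T_n(\zeta)p_n(x)\}/(x-\zeta)$ is a polynomial
in $x$ of degree less than $n$, so it is orthogonal to $p_n$. That
is,
\[
T_n(\zeta)\int_0^\infty\frac{p_n^2\sigma^2}{x-\zeta}\rmd x
=p_n(\zeta)\int_0^\infty\frac{T_np_n\sigma^2}{x-\zeta}\rmd x .
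\]
By (\ref{half}) the first integral has imaginary part at least
$\Im\zeta/\{2(|\zeta|+LR)^2\}$. The second has modulus at most
$\Vert T_n\sigma\Vert/\Im\zeta$. Therefore
\[
|p_n(\zeta)|\geq\frac{(\Im\zeta)^2}{2(|\zeta|+LR)^2}\,
\frac{|T_n(\zeta)|}{\Vert T_n\sigma\Vert}.
\]
When $\zeta=Rr\rme^{i\theta}$ the first factor does not depend on
$n$. Step 3 gives
\[
n^{-1}\log|(p_n\sigma)(Rr\rme^{i\theta})|\geq
G(r\rme^{i\theta})-v(r\rme^{i\theta})-o(1),
\]
uniformly for $r$ in compact subsets of $(0,\infty)$. We integrate
over an interval on which $G-v$ is close to its supremum, and find
that $N_n(\theta)\geq\exp\{2nE_\theta(v)-o(n)\}$.

This proves the first statement. The second follows because every
sequence of integers tending to infinity has a subsequence for
which (\ref{limit}) holds with a normalized $v$.

\medskip
\Note For weights such as $\exp(-|x|^\beta)$ the $n$th root
asymptotics of $p_n$ are classical \cite{R,MS}, and the proof above
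adapts the standard method \cite{ST} to weights which need not have
a unique scaling limit.

\section{The Lower Bound}

By (\ref{Gomega}), every normalized $v\in\cL$ satisfies
\begin{equation}
E_\theta(v)\geq g(z)+\int_0^1v\rmd\omega_z-v(z)
\qquad(\arg z=\theta).\label{test}
\end{equation}
Recall that $\beta^*\leq\pi/(2\alpha)<\pi/(2\theta)$, so that
$\kappa(\beta^*,\theta)$ is defined.

\begin{theorem}\label{main}
Let $\sigma$ be admissible. There is $c>0$ such that the following
hold for all $\theta\in(0,\alpha)$.
\begin{enumerate}
\item[(i)] $\lambda_-(\theta)\geq2\log(1/s_\theta)+c\,\theta$.
\item[(ii)] $\lambda_+(\theta)\geq\kappa(\beta^*,\theta)
\geq\kappa(\beta_\theta,\theta)$.
\item[(iii)] $\lambda_-(\theta)\geq\kappa(\beta,\theta)$ whenever
$0<\beta\leq\min(\beta_0,\beta_\theta)$. In particular this holds
if (\ref{basic}) is satisfied with $\beta_\phi=\beta$ for all
$\phi$.
\end{enumerate}
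\end{theorem}

\Proof (i) Let $v\in\cL$ be normalized and put $s=s_\theta$. If
$r\leq1/s$ then $v(r\rme^{i\theta})\leq v(sr)=G(sr)$ by (\ref{L1}).
Hence
\[
E_\theta(v)\geq\int_0^1\{g(r\rme^{i\theta}/a)-g(sr/a)\}\rmd m(a).
\]
The integrand is non-negative, and by Lemma~\ref{abel} the interval
$[\delta,1]$ carries at least half of the unit mass of $\rmd m$. We
make two choices of $r$.

If $r=1/s$ the integrand is at least
\[
\int_{1/a}^{1/(sa)}\frac{\rmd t}{\sqrt{t(t-1)}}\geq
\int_{1/a}^{1/(sa)}\Big(\frac1t+\frac1{2t^2}\Big)\rmd t
=\log(1/s)+\frac{a(1-s)}2 ,
\]
and therefore
\begin{equation}
E_\theta(v)\geq\log(1/s)+\delta(1-s)/4.\label{first}
\end{equation}
If $r=\delta$ the integrand is at least $g(\delta\rme^{i\theta})$
on $[\delta,1]$. From
$|\delta\rme^{i\theta}-1|^2=(1-\delta)^2+4\delta\sin^2(\theta/2)$
we get $\cosh g(\delta\rme^{i\theta})\geq1+2\delta\sin^2(\theta/2)$.
So
\begin{equation}
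E_\theta(v)\geq g(\delta\rme^{i\theta})/2\geq2c_1\theta ,\label{second}
\end{equation}
where $c_1>0$ depends only on $\delta$.

If $\log(1/s)\leq c_1\theta$ then (\ref{second}) gives
$E_\theta(v)\geq\log(1/s)+c_1\theta$. Otherwise
$1-s\geq1-\rme^{-c_1\theta}\geq c_1\rme^{-c_1\pi}\theta$, and we
use (\ref{first}). In both cases (i) follows from
Theorem~\ref{formula}.

\medskip
(ii) By (i) and Theorem~\ref{formula} we have
$0<\lambda_+(\theta)<\infty$. Let $z$ be the point with
$\arg z=\theta$ and $2g(z)=\lambda_+(\theta)$. Then
$E_\theta(v)\leq g(z)$ for all normalized $v$, and (\ref{test})
gives
\begin{equation}
\int_0^1v\rmd\omega_z\leq v(z).\label{linear}
\end{equation}
This inequality is homogeneous in $v$, so it holds for all
$v\in\cL$. We shall deduce that it holds for a pure power.

Let $\cK$ be the set of all positive symmetric harmonic functions
$v$ on $S$ which satisfy $v(1)=1$, the inequalities (\ref{L2}) for
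all $\phi$, and
\[
\int_0^1v(bx)\rmd\omega_z(x)\leq v(bz)\qquad(b>0).
\]
The set $\cK$ is convex, and it contains $v/v(1)$ for each
$v\in\cL$. By Harnack's theorem and Fatou's lemma it is compact in
the topology of locally uniform convergence. The maps
\[
(U_tv)(\zeta)=v(\rme^t\zeta)/v(\rme^t)\qquad(t\in\R)
\]
send $\cK$ continuously into itself, and $U_tU_{t'}=U_{t+t'}$.

The Schauder--Tychonoff theorem states that a continuous self-map
of a non-empty compact convex subset of a Hausdorff locally convex
space has a fixed point. Hence the fixed point sets of
$U_{2^{-k}}$, $k=1,2,\ldots$, form a decreasing sequence of
non-empty compact sets. Let $v$ belong to all of them. Then
$v(\rme^tx)=v(\rme^t)v(x)$ for all $x>0$ and all dyadic rationals
$t$. By continuity $v(x)=x^\rho$ for some real $\rho$, and by
symmetry $v(\zeta)=\Re\zeta^\rho$ throughout $S$.

Now (\ref{L2}) forces $\rho\geq\beta^*$, and the positivity of $v$
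forces $\rho\leq\pi/(2\alpha)$. Since $v$ satisfies (\ref{linear}),
Lemma~\ref{kappa} gives
$|z|\geq r(\rho,\theta)\geq r(\beta^*,\theta)$. Thus
$\lambda_+(\theta)=2g(z)\geq\kappa(\beta^*,\theta)$. The remaining
inequality holds because $\kappa$ increases with $\beta$.

\medskip
(iii) Let $v\in\cL$ be normalized. Lemma~\ref{convex} gives
$V''\geq\beta V'$, which says that $v(x)$ is a convex function of
$x^\beta$. Put $z=r(\beta,\theta)\rme^{i\theta}$, so that
$\int x^\beta\rmd\omega_z=|z|^\beta\cos(\beta\theta)$. We use in
turn Jensen's inequality, the condition $\beta\leq\beta_\theta$
with the monotonicity of $v$, and (\ref{L1}), to obtain
\[
\int_0^1v\rmd\omega_z\geq v\big(|z|(\cos\beta\theta)^{1/\beta}\big)
\geq v(s_\theta|z|)\geq v(z).
\]
By (\ref{test}) we have
$2E_\theta(v)\geq2g(z)=\kappa(\beta,\theta)$, and
Theorem~\ref{formula} completes the proof.

\medskip
\Note The reduction of a convolution inequality to pure powers is a
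familiar theme in function theory; compare \cite{DS}. The fixed
point argument is the usual one for finding an eigenvector in an
invariant cone, as in the Krein--Rutman theory.

\section{The Upper Bound}

Condition (\ref{linear}) in fact determines $\lambda_+(\theta)$.

\begin{theorem}\label{upper}
Let $\sigma$ be admissible and $0<\theta<\alpha$. Then
$\lambda_+(\theta)$ is finite, and equals the least value of
$2g(z)$ over the points $z$ with $\arg z=\theta$ at which
(\ref{linear}) holds for all $v\in\cL$.
\end{theorem}

\Proof We saw in the proof of Theorem~\ref{main}(ii) that
$\lambda_+(\theta)$ is finite and equals $2g(z)$ for one such
point. Now let $z$ be any such point, let $v\in\cL$ be normalized
and let $b>0$. The function $\zeta\mapsto G(b\zeta)-g(\zeta)$ is
bounded and continuous, is subharmonic off $[0,1]$, and is at most
$v(b\zeta)$ on $[0,1]$. We apply (\ref{maxp}) to it, and then
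(\ref{linear}) to the element $v(b\,\cdot)$ of $\cL$. This gives
\[
G(bz)-g(z)\leq\int_0^1v(bx)\rmd\omega_z(x)\leq v(bz).
\]
As $b$ is arbitrary, $E_\theta(v)\leq g(z)$. Hence
$\lambda_+(\theta)\leq2g(z)$ by Theorem~\ref{formula}.

\begin{theorem}\label{regular}
Let $\sigma$ be admissible, and suppose that
\begin{equation}
\lim_{x\to\infty}\frac{\log\sigma(bx)}{\log\sigma(x)}=b^\beta
\qquad(b>0).\label{rv}
\end{equation}
Then $0<\beta\leq\pi/(2\alpha)$, and for $0<\theta<\alpha$
\[
\lim_{n\to\infty}n^{-1}\log N_n(\theta)=\kappa(\beta,\theta).
\]
\end{theorem}

\Proof Every $v\in\cL$ equals $v(1)x^\beta$ on $(0,\infty)$, and so
equals $v(1)\Re z^\beta$ in $S$. The range of $\beta$ follows from
(\ref{L2}) and positivity. By Lemma~\ref{kappa} there is equality
in (\ref{linear}) at $z=r(\beta,\theta)\rme^{i\theta}$.
Theorem~\ref{upper} gives $\lambda_+(\theta)\leq2g(z)$, while
(\ref{test}) and Theorem~\ref{formula} give
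$\lambda_-(\theta)\geq2g(z)$.

\begin{theorem}\label{sharp}
Fix $\alpha$ and the numbers $s_\phi$, $0<\phi<\alpha$, and suppose
that some weight is admissible with these constants. Then for each
$\theta\in(0,\alpha)$ the least value of $\lambda_+(\theta)$ among
all such weights is $\kappa(\beta^*,\theta)$. If $\beta_\phi$ is
constant, this is also the least value of $\lambda_-(\theta)$.
\end{theorem}

\Proof Since $\beta^*\leq\pi/(2\alpha)$, the weight
$\exp(-z^{\beta^*})$ satisfies (\ref{moments}). It satisfies
(\ref{basic}) with $c_\phi=1$ and the given $s_\phi$, because
$(\cos\beta^*\phi)^{1/\beta^*}\leq s_\phi$. For this weight
$\lambda_\pm(\theta)=\kappa(\beta^*,\theta)$ by
Theorem~\ref{regular}. Theorem~\ref{main} excludes smaller values.

\section{The Whole Line}

Let $\alpha\leq\pi/2$ and let $\sigma$ be defined on $S\cup(-S)$.
We write $N_n^{\R}(\theta)$ for the analogue of $N_n(\theta)$ in
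which both the orthogonality relations and the norm are taken over
$\R$.

\begin{theorem}\label{line}
Suppose that $\sigma(z)$ and $\sigma(-z)$ are admissible in $S$,
and that $\log\sigma(-x)/\log\sigma(x)\to1$ as $x\to+\infty$. Then
$\tau(w)=\sigma(\sqrt w)^2$ is admissible in the sector
$|\arg w|<2\alpha$, with constant $s_\phi^2$ at the angle $2\phi$,
and its norms $N_n^\tau$ satisfy
\[
\log N_n^{\R}(\theta)=\tfrac12\log N_n^\tau(2\theta)+o(n)
\qquad(0<\theta<\alpha).
\]
Hence Theorems~\ref{main} and \ref{regular} hold for $N_n^{\R}$,
with $\kappa(\beta,\theta)$ replaced by
$\frac12\kappa(\beta/2,2\theta)$.
\end{theorem}

\Proof Condition (\ref{basic}) for $\tau$ is immediate, and the
index associated with the angle $2\phi$ is $\beta_\phi/2$.
Condition (\ref{moments}) follows by a change of variable and the
case $k=0$ of (\ref{decay}).

Any sequence of integers $n\to\infty$ has a subsequence along which
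$-n^{-1}\log|\tau(R^2w)|$ converges, for suitable $R\to\infty$, to
a normalized limit $\tilde v(w)$. Let $\tilde G$ be the associated
potential, and put
\[
v(z)=\tilde v(z^2)/2,\qquad G(z)=\tilde G(z^2)/2 .
\]
Then $-n^{-1}\log|\sigma(Rz)|\to v(z)$ locally uniformly in $S$. By
Harnack's theorem the functions $-n^{-1}\log|\sigma(-Rz)|$ form a
normal family in $S$. Their limits are symmetric and agree with $v$
on $(0,\infty)$, so they too converge to $v$.

The function $G$ is continuous, and has the form (\ref{pot}) for a
probability measure on $[-1,1]$. It equals $v$ on $[-1,1]$ and is
at most $v$ on $\R$. The proof of Theorem~\ref{formula} therefore
applies with $[-1,1]$ in place of $[0,1]$. The estimates of Steps 1
and 2 are made on each half-line separately, the integral in
(\ref{half}) is taken over $[-LR,LR]$, and Steps 3 and 4 are
otherwise unchanged. Along the subsequence we obtain
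\[
n^{-1}\log N_n^{\R}(\theta)\to2\sup_{r>0}(G-v)(r\rme^{i\theta})
=E_{2\theta}(\tilde v),
\]
whereas $n^{-1}\log N_n^\tau(2\theta)\to2E_{2\theta}(\tilde v)$.
Since the original sequence was arbitrary, the theorem follows.

\medskip
\Note The bound of \cite{D} also applies to weights on $\R$ whose
two tails are unrelated. We have not determined the optimal
exponent in that case.

\section{Examples and Numerical Values}

The first family of examples in \cite{D} is
$\sigma(z)=z^{\gamma/2}\exp(-z^\beta)$, with $\gamma>-1$ and
$\beta>0$, for which $\alpha=\min\{\pi,\pi/(2\beta)\}$. The second
is $\sigma=\exp(-Q)$, where $Q$ is a real polynomial of degree
$\beta\geq1$ with positive leading coefficient, and
$\alpha=\pi/(2\beta)$. Condition (\ref{basic}) is verified for both
in \cite[Section 2]{D}, while (\ref{moments}) and (\ref{rv}) are
evident. Their exponent is therefore $\kappa(\beta,\theta)$,
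whatever the value of $\gamma$ or the coefficients of $Q$. We
evaluate it in two cases, using the branch of $\sqrt{z(z-1)}$ on
$\C\setminus[0,1]$ which is asymptotic to $z$ at infinity.

For $\beta=1$ the case of equality in (\ref{maxp}) gives
\[
\int_0^1x\rmd\omega_z=\Re\{z-\sqrt{z(z-1)}\}.
\]
Equality in (\ref{power}) thus requires $z(z-1)$ to be real, so
$\Re z=1/2$ and $|z|+|z-1|=\sec\theta$. Hence
\[
\kappa(1,\theta)=2\log\sec\theta+2\log(1+\sin\theta).
\]
The first term is the bound (\ref{davies}) for the Laguerre
weights. The second shows that the gain $c\,\theta$ in
Theorem~\ref{main}(i) is of the correct order. By
Theorem~\ref{line} the exponent for the harmonic oscillator is
$\log(\sec2\theta+\tan2\theta)$, which is the result of \cite{DK}.
At $\theta=\pi/16$ it equals $0.403$, in agreement with the
numerical value $0.40$ reported in \cite{D}.

For $\beta=2$, where the polynomials on the half-line are not
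classical, we have
\[
\int_0^1x^2\rmd\omega_z=\Re\{z^2-(z+\tfrac12)\sqrt{z(z-1)}\}.
\]
Equality in (\ref{power}) now requires
$(z+\frac12)^2z(z-1)=z^4-\frac34z^2-\frac14z$ to be real. So
$r=r(2,\theta)$ is the unique positive root of
\[
16r^3\cos\theta\cos2\theta-6r\cos\theta-1=0,
\]
and $\kappa(2,\theta)=2\,{\rm arccosh}\,(r+|r\rme^{i\theta}-1|)$.
Table 1 compares the growth factor $s_\theta^{-2}=\sec2\theta$
guaranteed by (\ref{davies}) with the true factor, for
$\sigma(x)=\exp(-x^2)$ on $(0,\infty)$.

\[
\begin{array}{cccc}
\theta & r(2,\theta) & s_\theta^{-2} & \exp\kappa(2,\theta)\\
\hline
\pi/12 & 0.732 & 1.155 & 2.222\\
\pi/8  & 0.806 & 1.414 & 3.537\\
\pi/6  & 0.950 & 2.000 & 6.330
\end{array}
\]
\begin{center}
Table 1
\end{center}

\end{document}
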